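\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\V{\mathcal{V}}
\def\I{\mathcal{I}}
\def\st{\, | \,}

{\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\fri}{{\mathrm{i}}}
\newcommand{\frj}{{\mathrm{j}}}
\newcommand{\frk}{{\mathrm{k}}}

\title{On the algebraic hull of a quaternionic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Chapman and Paran showed that the smallest zero set of a left ideal of $\H[x_1,\dotsc,x_n]$ through a given point is a product of spheres. We give a short proof, which rests on the fact that $1,p,p',pp'$ span $\H$ whenever $pp'\neq p'p$. The theorem conjectured by Gori, Sarfatti and Vlacci then follows in a few lines. The description of the hull carries over to every quaternion division algebra.
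\end{abstract}

\section{Introduction}

Let $R=\H[x_1,\dotsc,x_n]$, where $\H$ is the real quaternion algebra and the variables are central. A polynomial is evaluated at $v=(q_1,\dotsc,q_n)\in\H^n$ by writing the coefficients on the left and the variables in increasing order:
$$f=\sum a_{e_1,\dotsc,e_n}x_1^{e_1}\dotsm x_n^{e_n},\qquad f(v)=\sum a_{e_1,\dotsc,e_n}q_1^{e_1}\dotsm q_n^{e_n}.$$
A vector of quaternions is called \emph{central} if its coordinates commute with one another. We write $\V(I)$ for the set of common zeros in $\H^n$ of a set $I\subseteq R$, and $\V_c(I)$ for the set of central points in $\V(I)$. We write $\I(X)$ for the set of polynomials vanishing on $X\subseteq \H^n$.

Alon and Paran \cite{AP24} and, independently, Gori, Sarfatti and Vlacci \cite{GSV24} established the following result.

\begin{thm}\label{thm:central}
For every left ideal $I\subseteq R$ we have $\I(\V_c(I))=\I(\V(I))$.
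\end{thm}

Combined with the Nullstellensatz for central points \cite{AP21}, it settles the conjecture of \cite{GSV}: the set $\I(\V(I))$ is the intersection of the completely prime left ideals that contain $I$.

Alon, Chapman and Paran \cite{ACP} explained Theorem \ref{thm:central} geometrically, by computing the \emph{algebraic hull}
$$\mathcal H(v)=\bigcap\,\{\V(I) \st I \text{ is a left ideal of } R \text{ and } v\in\V(I)\}$$
of a point $v\in\H^n$. To state their result, cut $v$ into nonempty consecutive blocks, $v=(v_0,\dotsc,v_r)$, so that each $v_i$ is central and no concatenation $(v_i,v_{i+1})$ is central. We call such a decomposition \emph{reduced}. One is obtained by starting from single coordinates and merging neighboring blocks for as long as possible. The \emph{enveloping multisphere} of $v$ is
$$B(v)=\{v_0\}\times\S_{v_1}\times\dotsb\times\S_{v_r},$$
where $\S_w=\{w^h \st h\in\H^*\}$, and $w^h=hwh^{-1}$ is taken coordinatewise.\footnote{The central presentation used in \cite{ACP} is reduced, and so is any decomposition into the least possible number of central blocks. Our proof applies to every reduced decomposition, so it also shows that $B(v)$ does not depend on the choice.}

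\begin{thm}[\cite{ACP}]\label{thm:hull}
Every point $v\in\H^n$ satisfies $\mathcal H(v)=B(v)$.
\end{thm}

The proof in \cite{ACP}, which is the only one we know, first shows that polynomials are multi-affine on a multisphere. It then derives an interpolation lemma on two-point grids, and combines it with a conjugation lemma from \cite{AP24} in a descending induction that produces one sphere at a time. For the opposite inclusion it lists generators of a left ideal and examines their left multiples, using a further lemma and \cite[Proposition 3.6]{GSV}.

Here we replace these steps by elementary properties of one multilinear map. The idea is visible in two variables. Suppose that $f=\sum a_{k,l}x_1^kx_2^l$ lies in a left ideal vanishing at $(p,p')$, where $pp'\neq p'p$. The vanishing of $f$, $x_1f$, $x_2f$ and $x_1x_2f$ at this point says that
$$\sum a_{k,l}\,p^k\,u\,p'^{\,l}=0$$
for $u=1,p,p',pp'$. These four elements span $\H$, so the equality holds for every $u$. For $u\neq0$ it reads $f(p,up'u^{-1})u=0$, and we have obtained a whole sphere of zeros. In general we insert an arbitrary quaternion after each block and treat all the blocks at once. The resulting map also shows that $\I(B(v))$ is a left ideal, so no left multiples of generators need to be examined.

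Several ingredients come from earlier work. The identity in the proof of \cite[Lemma 4.1]{AP24} amounts to inserting a single coordinate of $v$, and is the model for parts 2 and 3 of Lemma \ref{lem:form} below. The equations for $B(v)$ in Proposition \ref{prop:ideal} are a shortened form of those in \cite{ACP}. The central points in section \ref{sec:central} are also those of \cite{ACP}, and the factors $(1\mp st)/2$ used there are the coefficients of the representation formula for slice regular functions (see \cite{CGSS}, and \cite{GP} for several variables). Our proofs do not invoke any result of these papers.

Section \ref{sec:prelim} collects the standard facts about $\H$ that we need, and section \ref{sec:form} introduces the multilinear map. Theorem \ref{thm:hull} is proved in section \ref{sec:hull}, and Theorem \ref{thm:central} in section \ref{sec:central}. In section \ref{sec:other} we observe that the first of these proofs works over any quaternion division algebra, while Theorem \ref{thm:central} already fails for the rational quaternions.

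\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:facts}
Let $p\in\H\setminus\R$.
\begin{enumerate}
\item If $p'\in\H$ does not commute with $p$, then $1,p,p',pp'$ is a basis of $\H$ over $\R$.
\item The centralizer of $p$ is $\R+\R p$.
\item The roots in $\H$ of the minimal polynomial of $p$ over $\R$ are exactly the conjugates of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p$ is quadratic over $\R$, the space $K=\R+\R p$ is a field. For any $p'\notin K$ we have $K\cap Kp'=0$, so $\H=K\oplus Kp'$ by dimension. This gives part 1. It also gives part 2: if such a $p'$ commuted with $p$, then all of $\H$ would. Part 3 is the familiar fact that quaternions with the same real part and the same norm are conjugate.
\end{proof}

\section{Multispheres and multilinear maps}\label{sec:form}

Fix a point $v=(q_1,\dotsc,q_n)$ and a reduced decomposition $v=(v_0,\dotsc,v_r)$. Divide the variables into the corresponding blocks. Each monomial $m=x_1^{e_1}\dotsm x_n^{e_n}$ then factors as $m=m_0\dotsm m_r$, where $m_i$ involves only the variables of block $i$.

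\begin{defi}
For $f=\sum_m a_m m\in R$, let $\Phi_f\colon\H^{r+1}\to\H$ be the map
$$\Phi_f(u_0,\dotsc,u_r)=\sum_m a_m\; m_0(v_0)\,u_0\; m_1(v_1)\,u_1\dotsm m_r(v_r)\,u_r.$$
\end{defi}

\begin{lemma}\label{lem:form}
Let $f\in R$ and $u=(u_0,\dotsc,u_r)\in\H^{r+1}$.
\begin{enumerate}
\item $\Phi_f$ is $\R$-linear in each argument, and $\Phi_f(1,\dotsc,1)=f(v)$.
\item If $x_j$ belongs to block $i$, then $\Phi_{x_jf}(u)$ is obtained from $\Phi_f(u)$ by replacing $u_i$ with $q_ju_i$. If $i\geq1$, it is also obtained by replacing $u_{i-1}$ with $u_{i-1}q_j$ instead.
\item If all the $u_i$ are nonzero and $h_i=u_0\dotsm u_{i-1}$, then
\begin{equation}\label{eq:conj}
\Phi_f(u)=f(v_0,v_1^{h_1},\dotsc,v_r^{h_r})\,h_{r+1}.
\end{equation}
\item $f$ vanishes on $B(v)$ if and only if $\Phi_f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate. Part 2 holds because $v_i$ is central, so that
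$$(x_jm_i)(v_i)=m_i(v_i)\,q_j=q_j\,m_i(v_i).$$
For part 3, substitute $m_i(v_i^{h_i})=h_i\,m_i(v_i)\,h_i^{-1}$ in the right hand side, and use $h_1=u_0$ and $h_i^{-1}h_{i+1}=u_i$. As $u$ runs over $(\H^*)^{r+1}$, so does $(h_1,\dotsc,h_{r+1})$, and hence the point in (\ref{eq:conj}) runs over all of $B(v)$. Since $\Phi_f(u)=0$ whenever some $u_i$ is zero, part 4 follows.
\end{proof}

\section{The algebraic hull}\label{sec:hull}

We prove the two inclusions of Theorem \ref{thm:hull} in turn.

\begin{prop}\label{prop:envelope}
A left ideal $I\subseteq R$ that vanishes at $v$ vanishes on $B(v)$.
\end{prop}

\begin{proof}
Let $f\in I$. For each $0\leq i<r$, choose a coordinate $p_i$ of $v_i$ and a coordinate $p_i'$ of $v_{i+1}$ that do not commute. Suppose first that $u_i\in\{1,p_i,p_i',p_ip_i'\}$ for all $i<r$. Let $g$ be the product of the variables corresponding to the factors $p_i,p_i'$ that occur in $u_0,\dotsc,u_{r-1}$, counted with multiplicity. By part 2 of Lemma \ref{lem:form}, and since $gf\in I$,
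$$\Phi_f(u_0,\dotsc,u_{r-1},u_r)=\Phi_{gf}(1,\dotsc,1,u_r)=(gf)(v)\,u_r=0$$
for every $u_r\in\H$. Each set $\{1,p_i,p_i',p_ip_i'\}$ is a basis of $\H$, so $\Phi_f=0$ by multilinearity. Thus $f$ vanishes on $B(v)$.
\end{proof}

\begin{prop}\label{prop:ideal}
The set $J=\I(B(v))$ is a left ideal of $R$, and $\V(J)=B(v)$.
\end{prop}

\begin{proof}
Clearly $J$ is closed under addition and under left multiplication by $\H$. By parts 2 and 4 of Lemma \ref{lem:form} it is closed under multiplication by each $x_j$, so it is a left ideal.

To get $\V(J)=B(v)$ it suffices to show that $B(v)$ is the common zero set of some polynomials, since these then lie in $J$. On block $0$, use the equations $x_l=q_l$. For $i\geq1$, the block $v_i$ has a non-real coordinate $q_j$, because $(v_{i-1},v_i)$ is not central. Let $\mu$ be the minimal polynomial of $q_j$ over $\R$. By Lemma \ref{lem:facts}, each coordinate of $v_i$ has the form $q_l=\alpha_l+\beta_lq_j$ with $\alpha_l,\beta_l\in\R$, and $\S_{v_i}$ is the solution set of
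\[
\mu(x_j)=0,\qquad x_l=\alpha_l+\beta_lx_j\quad(x_l\text{ in block } i). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Proposition \ref{prop:envelope} gives $B(v)\subseteq\mathcal H(v)$. Since $v\in B(v)$, Proposition \ref{prop:ideal} gives $\mathcal H(v)\subseteq\V(J)=B(v)$.
\end{proof}

\section{A short proof of Theorem \ref{thm:central}}\label{sec:central}

The proof consists of splitting the arguments of $\Phi_f(1,\dotsc,1)$ into two summands, so that every term of the expansion comes from a central point.

\begin{customthm}{\ref{thm:central}}
For every left ideal $I\subseteq R$ we have $\I(\V_c(I))=\I(\V(I))$.
\end{customthm}

\begin{proof}
The inclusion $\supseteq$ is trivial. Let $f$ vanish on $\V_c(I)$, and let $v\in\V(I)$ have a reduced decomposition $(v_0,\dotsc,v_r)$. By Lemma \ref{lem:facts}, the coordinates of $v_i$ lie in a field $L_i=\R+\R s_i$ with $s_i^2=-1$. For $0\leq i<r$, put
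$$u_i^{\pm}=\tfrac12(1\mp s_is_{i+1}),\qquad\text{so that}\qquad u_i^++u_i^-=1,\qquad u_i^{\pm}s_{i+1}=\pm s_iu_i^{\pm}.$$
Both $u_i^+$ and $u_i^-$ are nonzero, since $L_i\neq L_{i+1}$, and conjugation by either of them maps $L_{i+1}$ onto $L_i$. Hence, for $u=(u_0^\pm,\dotsc,u_{r-1}^\pm,1)$ with any choice of signs, the point in (\ref{eq:conj}) has all its coordinates in $L_0$. This point is therefore central, and it lies in $B(v)\subseteq\V(I)$. So $f$ vanishes there, and $\Phi_f(u)=0$. Summing over the $2^r$ choices of signs gives
\[
f(v)=\Phi_f(1,\dotsc,1)=\sum\Phi_f(u_0^\pm,\dotsc,u_{r-1}^\pm,1)=0. \qedhere
\]
\end{proof}

\section{Other quaternion algebras}\label{sec:other}

Let $D$ be a quaternion division algebra over a field $F$ of any characteristic. Lemma \ref{lem:facts} holds with $D$ and $F$ in place of $\H$ and $\R$. The proof of parts 1 and 2 is the same. Part 3 is Dickson's theorem \cite[Theorem 16.8]{Lam}: two elements of a division ring that are algebraic over its center are conjugate if and only if they have the same minimal polynomial over the center. Sections \ref{sec:form} and \ref{sec:hull} use no other property of $\H$, so they prove the following.

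\begin{thm}\label{thm:general}
Let $v\in D^n$ have a reduced decomposition $(v_0,\dotsc,v_r)$. The smallest zero set of a left ideal of $D[x_1,\dotsc,x_n]$ containing $v$ is $\{v_0\}\times v_1^{D^*}\times\dotsb\times v_r^{D^*}$, where $w^{D^*}=\{w^h\st h\in D^*\}$.
\end{thm}

By contrast, section \ref{sec:central} used the fact that all maximal subfields of $\H$ are conjugate. In \cite{ACP}, Albert forms are used to construct a counterexample to the analogue of Theorem \ref{thm:central}, over a rational function field in three variables. The authors ask whether the transcendence degree over the prime field can be less than $3$. It can be $0$.

\begin{prop}
Let $D=\Q+\Q\fri+\Q\frj+\Q\frk\subseteq\H$. There is a left ideal $J\subseteq D[x_1,x_2]$ with $\V(J)\neq\emptyset$ and $\V_c(J)=\emptyset$. In particular, the polynomial $1$ vanishes on $\V_c(J)$ but not on $\V(J)$.
\end{prop}

\begin{proof}
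Theorem \ref{thm:general}, applied to $v=(\fri,\frj+\frk)$, gives a left ideal $J$ with
$$v\in\V(J)=\{\fri\}\times\{q\in D\st q^2=-2\}.$$
The centralizer of $\fri$ in $D$ is $\Q(\fri)$, which contains no square root of $-2$. So no point of $\V(J)$ is central.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACP}
G.~Alon, A.~Chapman and E.~Paran, \emph{On the geometry of zero sets of central quaternionic polynomials II}, Israel J. Math. (2025), doi:10.1007/s11856-025-2879-y. We refer to the version arXiv:2408.08246.

\bibitem{AP21}
G.~Alon and E.~Paran, \emph{A central quaternionic Nullstellensatz}, J. Algebra 574 (2021), 252--261.

\bibitem{AP24}
G.~Alon and E.~Paran, \emph{On the geometry of zero sets of central quaternionic polynomials}, J. Algebra 659 (2024), 780--788.

\bibitem{CGSS}
F.~Colombo, G.~Gentili, I.~Sabadini and D.~Struppa, \emph{Extension results for slice regular functions of a quaternionic variable}, Adv. Math. 222 (2009), 1793--1808.

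\bibitem{GP}
R.~Ghiloni and A.~Perotti, \emph{Slice regular functions in several variables}, Math. Z. 302 (2022), 295--351.

\bibitem{GSV}
A.~Gori, G.~Sarfatti and F.~Vlacci, \emph{Zero sets and Nullstellensatz type theorems for slice regular quaternionic polynomials}, Linear Algebra Appl. 685 (2024), 162--181.

\bibitem{GSV24}
A.~Gori, G.~Sarfatti and F.~Vlacci, \emph{A strong version of the Hilbert Nullstellensatz for slice regular polynomials in several quaternionic variables}, arXiv:2402.16784.

\bibitem{Lam}
T.~Y.~Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Graduate Texts in Mathematics 131, Springer, 2001.

\end{thebibliography}

\end{document}
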